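# Sharp Poisson-type deviation inequalities for curved Markov chains with unbounded rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove deviation inequalities for continuous-time Markov chains whose Wasserstein curvature is bounded below, without assuming reversibility or a bounded angle bracket. On a graph, a Poisson bound holds as soon as the total jump rate changes along each edge by at most the curvature of that edge. This threshold is exact. It belongs to a one-parameter family of Laplace transform bounds, which are equalities at all times for linear birth–death processes and in particular for the $M/M/\infty$ queue. For bounded rates, we also establish comparisons with the hypercube in the convex order.

## 1. Introduction

Let $\pi$ be a probability measure on a metric space $(E,d)$, and let $\mathrm{Lip}_1$ be the set of 1-Lipschitz functions on $E$. By Chebyshev's inequality, the deviations of such functions from their means are controlled by

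$$\Lambda(\pi,\tau):=\sup_{f\in \mathrm{Lip}_1}\log\pi\big(e^{\tau(f-\pi(f))}\big),\qquad \tau>0.$$

Put $\varphi(u)=e^u-1-u$. The bound $\Lambda(\pi,\cdot)\le\sigma^2\varphi$ gives the Poisson-type inequality

$$\pi(f-\pi(f)\ge y)\le\exp\Big(y-(\sigma^2+y)\log\Big(1+\frac y{\sigma^2}\Big)\Big),\qquad y>0. \tag{1.1}$$

Joulin [11, Theorem 3.1] obtained an inequality of this type for a Markov chain at time $t$. He assumed that the Wasserstein curvature is at least $K$, that the jumps are bounded by $b$ and that the angle bracket is bounded by $V^2$. His Laplace transform bound is

$$\frac{(1-e^{-2Kt})V^2}{2Kb^2c^2}\,\varphi(bc\tau),\qquad c=\max(1,e^{-Kt}). \tag{1.2}$$

On a graph, the last assumption means that the jump rates are bounded. It excludes the $M/M/\infty$ queue, whose equilibrium is the Poisson law itself; see [11, Remark 4.8].

Later work has addressed this restriction in several ways. Ollivier [17, Theorem 33] allowed a Lipschitz local variance under positive curvature, and Joulin and Ollivier [13] treated empirical means. Their tails are Gaussian and then exponential, so the Poisson regime is lost. Joulin [12] kept that regime by changing the metric, which reduces the class of observables. Guillin and Joulin [9] used functional inequalities for reversible dynamics, and particular methods are available for birth–death processes [4, 15]. For bounded rates, Gaussian bounds at equilibrium are due to Djellout, Guillin and Wu [6], Eldan, Lee and Lehec [7] and Fathi and Shu [8]. Jost, Münch and Rose [10] obtained the tail $e^{-Ky^2}$ for reversible chains on graphs with total rate at most 1.

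Our aim is to remove the boundedness of the angle bracket while keeping the metric, the Poisson regime and the optimal constants. Consider a chain on a graph, with total jump rate $q$ and edge curvature $\kappa\ge K$, and suppose that

$$|q(x)-q(x')|\le\kappa(x,x')+2\beta\qquad\text{on every edge}.$$

We bound the Laplace transform at any time by an explicit expression that is attained by a linear birth–death process. The extremal law is binomial if $\beta<0$, Poisson if $\beta=0$ and negative binomial if $\beta>0$. For instance, if $\beta=0$ and $K>0$, the equilibrium satisfies (1.1) with $\sigma^2=\pi(q)/(2K)$.

The proof follows the Wasserstein distance between the chain and a Doob transform of it. This transform was used for transport inequalities in [7], following Föllmer. The differentiation of Wasserstein distances through Kantorovich potentials was studied by Alfonsi, Corbetta and Jourdain [1]. The new point is that, on the pairs saturated by the potential, curvature cancels the growth of the rates.

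Section 2 contains the notation and two identities for the Doob transform. In Section 3, Theorem 3.1 extends (1.2) to unbounded jumps and brackets, and Theorem 3.3 is the main result. Section 4 proves its optimality and gives applications to birth–death processes. Section 5 goes beyond Laplace transforms when the rates are bounded.

## 2. Notation and preliminaries on curvature

Let $(E,d)$ be a countable metric space. We consider a non-explosive chain $(X_t)_{t\ge0}$ with semigroup $(P_t)$ and generator

$$\mathcal Lg(x)=\sum_{x'\ne x}Q(x,x')\nabla g(x,x'),\qquad \nabla g(x,x'):=g(x')-g(x).$$

We assume that

$$q(x):=\sum_{x'\neq x}Q(x,x')\quad\text{and}\quad J(x):=\sum_{x'\neq x}Q(x,x')d(x,x')$$

are finite, and that each $P_t(x,\cdot)$ has a finite first moment. A *chain on a graph* jumps along the edges of a connected graph, and $d$ is then the graph distance. In that case $J=q=\sum_{x'}Q(\cdot,x')d(\cdot,x')^2$.

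Write $W$ for the $L^1$-Wasserstein distance. By Kantorovich–Rubinstein duality [18, Chapter 5], $W(\pi,\mu)$ is the maximum of $(\mu-\pi)(g)$ over $g\in\mathrm{Lip}_1$. By truncation, it is also the supremum over bounded $g\in\mathrm{Lip}_1$. We say that $g$ *saturates* $(x,x')$ if $\nabla g(x,x')=d(x,x')$. A maximizing $g$ saturates every pair charged by an optimal coupling of $(\pi,\mu)$.

**Definition 2.1** ([11]). *The Wasserstein curvature is at least $K\in\mathbb R$ if $e^{Kt}P_tg\in\mathrm{Lip}_1$ for all $g\in\mathrm{Lip}_1$ and $t>0$.*

This is assumed throughout. We set $m_t=\int_0^te^{-Ks}ds$. For bounded $g\in\mathrm{Lip}_1$, the backward equation gives

$$|\partial_sP_sg(x)|=|\mathcal LP_sg(x)|\le e^{-Ks}J(x),\qquad\text{hence}\qquad W(\delta_x,P_t(x,\cdot))\le J(x)m_t. \tag{2.1}$$

**Definition 2.2** (Münch and Wojciechowski [16]). *The curvature of a pair $x\ne x'$ is*

$$\kappa(x,x'):=\inf\Big\{\frac{\mathcal Lg(x)-\mathcal Lg(x')}{d(x,x')}:\ g\in\mathrm{Lip}_1\text{ saturates }(x,x')\Big\}.$$

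The function $\kappa$ is symmetric. Moreover $\kappa\ge K$: differentiate the inequality of Definition 2.1 at $t=0$ for bounded $g$, and then use truncation.

Let us introduce the Doob transform. The initial law $\pi_0$ is either a Dirac mass $\delta_o$ or an invariant probability $\pi$ with finite first moment, and $\pi_s=\pi_0P_s$. Fix $t,\tau>0$ and a bounded $f\in\mathrm{Lip}_1$. For $0\le s\le t$, put

$$\rho_s=\frac{P_{t-s}e^{\tau f}}{\pi_t(e^{\tau f})},\qquad \mu_s=\rho_s\pi_s,\qquad w(s)=W(\pi_s,\mu_s).$$

The $\mu_s$ are probability measures, and $e^{-2\tau\|f\|_\infty}\le\rho_s\le e^{2\tau\|f\|_\infty}$. Thus $w$ is bounded on $[0,t]$, and $w(0)=0$ if $\pi_0=\delta_o$.

For a function $F$ on $E^2$, write $\langle F\rangle_s=\sum_{x\neq x'}\pi_s(x)Q(x,x')F(x,x')$. Define

$$i_s(x,x')=\rho_s(x')\log\frac{\rho_s(x')}{\rho_s(x)}-\rho_s(x')+\rho_s(x)\ge0,\qquad I(s)=\langle i_s\rangle_s.$$

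Young's inequality reads

$$\rho_s(x')\,\xi\le i_s(x,x')+\rho_s(x)(e^\xi-1),\qquad\xi\in\mathbb R. \tag{2.2}$$

**Lemma 2.3.** *The function $I$ is integrable on $[0,t]$, and*

$$\log\pi_t\big(e^{\tau(f-\pi_t(f))}\big)\le\tau w(t)-\int_0^tI(s)\,ds. \tag{2.3}$$

*For bounded $g$ and $r\le t$,*

$$(\mu_r-\pi_r)(g)=(\mu_0-\pi_0)(P_rg)+\int_0^r\langle\nabla\rho_s\,\nabla P_{r-s}g\rangle_s\,ds. \tag{2.4}$$

**Proof.** Let $F(s,x)$ be bounded and $C^1$ in $s$. Dynkin's formula gives

$$\pi_r(F(r,\cdot))-\pi_0(F(0,\cdot))=\int_0^r\pi_s\big((\partial_s+\mathcal L)F\big)\,ds, \tag{2.5}$$

provided $(\partial_s+\mathcal L)F$ is non-negative or integrable against $\pi_s\,ds$. Indeed, one stops the chain on leaving a finite set, and non-explosion allows this set to increase to $E$.

Since $(\partial_s+\mathcal L)\rho_s=0$, the choice $F=\rho_s\log\rho_s$ yields

$$\int_0^tI(s)\,ds=\mu_t(\log\rho_t)-\mu_0(\log\rho_0)\le\tau\mu_t(f)-\log\pi_t(e^{\tau f}).$$

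Here we used that relative entropy is non-negative. As $(\mu_t-\pi_t)(f)\le w(t)$, we obtain (2.3). For (2.4), apply (2.5) to the squares of $\rho_s\pm P_{r-s}g$ and subtract. $\square$

It suffices to prove the Laplace transform bounds below for bounded $f$. The general case follows by truncation and Fatou's lemma. We abbreviate $\Lambda_t(\tau)=\Lambda(P_t(o,\cdot),\tau)$, where the starting point $o$ is arbitrary.

## 3. Deviation bounds without bounded angle bracket

We begin with an estimate in which neither the jumps nor the bracket need be bounded.

**Theorem 3.1.** *Let $h\ge0$ be $C$-Lipschitz on $E$, and let $\psi$ be positive and continuous on an interval $(0,u_*)$. Suppose that*

$$\sum_{x'}Q(x,x')\varphi(u\,d(x,x'))\le\psi(u)h(x),\qquad x\in E,\ 0<u<u_*.$$

*If $u:[0,t]\to(0,u_*)$ solves $u'=-Ku+C\psi(u)$ with $u(0)=\tau$, then*

$$\Lambda_t(\tau)\le\int_0^t\psi(u(t-s))\,P_sh(o)\,ds.$$

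**Proof.** Put $\tau_s=u(t-s)$ and $c(s)=\langle|\nabla\rho_s|\,d\rangle_s$. Apply (2.2) with $\xi=\pm\tau_sd(x,x')$, and recall that $\varphi(-v)\le\varphi(v)$ for $v\ge0$. This gives

$$\tau_sc(s)\le I(s)+\psi(\tau_s)\mu_s(h)\le I(s)+\psi(\tau_s)\big(\pi_s(h)+Cw(s)\big).$$

In particular, $c$ is integrable. By (2.4) and the curvature bound,

$$w(r)\le\bar w(r):=\int_0^re^{-K(r-s)}c(s)\,ds.$$

Almost everywhere, we therefore have

$$(\tau_s\bar w(s))'=\tau_sc(s)-C\psi(\tau_s)\bar w(s)\le I(s)+\psi(\tau_s)\pi_s(h).$$

Integrate over $[0,t]$ and use (2.3). $\square$

**Remark 3.2.** Under the hypotheses of [11, Theorem 3.1], take $h=V^2$, $C=0$ and $\psi(u)=\varphi(bu)/b^2$. We get

$$\Lambda_t(\tau)\le\frac{V^2}{b^2}\int_0^t\varphi(b\tau e^{-Ks})\,ds,$$

which implies (1.2) because $\varphi(v)/v^2$ is increasing. The case $C=0$ is also within reach of the martingale proof of [11]; compare Wu [19]. For $C>0$ and the same $\psi$, the solution $u$ explodes when $\tau$ is large. One then finds exponential tails, as in [17].

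This loss occurs because the growth of the rates and the contraction are estimated separately. The next theorem estimates them together. A bound on the jumps is normalized to 1 by rescaling $d$.

**Theorem 3.3.** *Assume that the jumps are bounded by 1. Let $\beta\in\mathbb R$ and let $h\ge J$ be a function on $E$. Suppose that one of the following conditions holds:*

**(A)** *$|h(x)-h(x')|\le(\kappa(x,x')+2\beta)\,d(x,x')$ for all $x\ne x'$;*

**(B)** *$\beta=0$, $h=J$, and for all $x,x',s$ the laws $P_s(x,\cdot)$ and $P_s(x',\cdot)$ can be coupled within distance $d(x,x')$ almost surely.*

*Let $\tau>0$ and $z=e^\tau-1$ satisfy $\beta zm_t<1$. Define*

$$u(r)=\log\Big(1+\frac{ze^{-Kr}}{1-\beta zm_r}\Big),\qquad\tau_s=u(t-s),\qquad\ell_s=\min\{e^{-Ks}J(o),P_sJ(o)\}.$$

*Then*

$$\Lambda_t(\tau)\le\int_0^t\big[(\cosh\tau_s-1)P_sh(o)+(\sinh\tau_s-\tau_s)\ell_s\big]\,ds. \tag{3.1}$$

*If $K>0$ and $\beta z<K$, an invariant probability $\pi$ with finite first moment satisfies*

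$$\Lambda(\pi,\tau)\le\frac{\pi(h)}2\int_0^\tau\frac{e^v-1}{K-\beta(e^v-1)}\,dv. \tag{3.2}$$

**Proof.** The function $e^u-1$ solves the equation $y'=-Ky+\beta y^2$. Equivalently, $u'=R(u)$, where

$$R(v):=-K(1-e^{-v})+2\beta(\cosh v-1)=-(1-e^{-v})\big(K-\beta(e^v-1)\big).$$

We treat both initial laws at once, with $\ell_s=0$ when $\pi_0=\pi$. We may assume that $\int_0^t\pi_s(h)\,ds<\infty$, since otherwise there is nothing to prove.

*Step 1: the derivative of $w$.* Apply (2.5) to $g$ and to $\rho_sg$, for bounded $g\in\mathrm{Lip}_1$. We find

$$\pi_r(g)-\pi_0(g)=\int_0^r\langle\nabla g\rangle_s\,ds,\qquad\mu_r(g)-\mu_0(g)=\int_0^r\langle\rho_s(x')\nabla g\rangle_s\,ds.$$

By dominated convergence, these identities extend to all of $\mathrm{Lip}_1$.

The arrays $\pi_s(x)Q(x,x')d(x,x')$ and $\pi_s(x)Q(x,x')d(x,x')\rho_s(x')$ are integrable functions of $s$ with values in $\ell^1(E^2)$. It follows that $w$ is absolutely continuous. At a common Lebesgue point of the two arrays, both identities can be differentiated for all $g$ simultaneously.

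Fix such a point $s\in(0,t)$ at which $w'(s)$ exists and $I(s)$, $\pi_s(h)$ are finite. Almost every $s$ has these properties. Choose $g\in\mathrm{Lip}_1$ with $(\mu_s-\pi_s)(g)=w(s)$. The function $r\mapsto w(r)-(\mu_r-\pi_r)(g)$ is non-negative and vanishes at $s$. Hence

$$w'(s)=\langle\rho_s(x')\nabla g\rangle_s-\pi_s(\mathcal Lg). \tag{3.3}$$

We also have

$$\pi_s(\mathcal Lg)\le\ell_s. \tag{3.4}$$

Indeed, for a truncation of $g$ the left-hand side is the derivative of its mean. This derivative is at most $e^{-Ks}J(o)$ by (2.1) when $\pi_0=\delta_o$, and it vanishes when $\pi_0=\pi$. Dominated convergence removes the truncation, and $\mathcal Lg\le J$ gives the other term in $\ell_s$.

*Step 2: the upward rate.* We claim that there is a function $U$ on $E$ such that

$$\sum_{x'}Q(x,x')(\nabla g(x,x'))_+\le U(x)\le\frac{h(x)+\mathcal Lg(x)}2, \tag{3.5}$$

and

$$U(x')-U(x)\le\beta\,d(x,x')\quad\text{whenever $g$ saturates }(x,x'). \tag{3.6}$$

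The left side of (3.5) is at most its right side, because $\xi_+=(|\xi|+\xi)/2$ and $J\le h$.

Under (A), take $U=(h+\mathcal Lg)/2$. On a saturated pair, $\mathcal Lg(x')-\mathcal Lg(x)\le-\kappa(x,x')d(x,x')$. The curvature terms cancel, and (3.6) follows.

Under (B), take for $U$ the left side of (3.5). Let $(x,x')$ be saturated, and let $(Y,Y')$ be the given coupling at time $\varepsilon$. Then $g(Y')-g(x')\le g(Y)-g(x)$. Apply the non-decreasing function $\min(\xi_+,1)$, take expectations, divide by $\varepsilon$ and let $\varepsilon\to0$. This gives $U(x')\le U(x)$.

*Step 3: the differential inequality.* Write $v=\tau_s$. By convexity,

$$e^{v\xi}-1\le(1-e^{-v})\xi+2(\cosh v-1)\xi_+,\qquad|\xi|\le1.$$

Set $G=(1-e^{-v})\mathcal Lg+2(\cosh v-1)U$. This function is bounded in absolute value by a multiple of $h$. Combining (3.3), (2.2) and (3.5), we get

$$v\,w'(s)\le I(s)+\mu_s(G)-v\,\pi_s(\mathcal Lg).$$

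On saturated pairs, (3.6) and $\kappa\ge K$ give $G(x')-G(x)\le R(v)d(x,x')$. Integrating against an optimal coupling of $(\pi_s,\mu_s)$ yields

$$\mu_s(G)\le\pi_s(G)+R(v)w(s).$$

Furthermore, by (3.5) and (3.4),

$$\pi_s(G)-v\,\pi_s(\mathcal Lg)\le(\cosh v-1)\pi_s(h)+(\sinh v-v)\ell_s.$$

Since $\partial_s\tau_s=-R(\tau_s)$, we conclude that almost everywhere

$$(\tau_sw(s))'\le I(s)+(\cosh\tau_s-1)\pi_s(h)+(\sinh\tau_s-\tau_s)\ell_s.$$

*Step 4: integration.* If $\pi_0=\delta_o$, then $w(0)=0$, and (2.3) gives (3.1). If $\pi_0=\pi$, it gives

$$\log\pi\big(e^{\tau(f-\pi(f))}\big)\le u(t)w(0)+\pi(h)\int_0^t(\cosh u(r)-1)\,dr.$$

For fixed bounded $f$, the quantity $w(0)$ is bounded uniformly in $t$. When $K>0$ and $\beta z<K$, the function $u$ decreases to 0. Let $t\to\infty$ and substitute $v=u(r)$. The identity $2(\cosh v-1)=(e^v-1)(1-e^{-v})$ gives (3.2). $\square$

**Remark 3.4.** On a graph, it is enough to check (A) on edges. Indeed, a function that saturates a pair saturates every edge of a geodesic joining it. Condition (B) is non-negativity of the sectional curvature in Ollivier's sense; see [3] for its role in entropy decay. It comes with no growth assumption on the rates.

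The case $\beta=0$ gives the announced Poisson bound.

**Corollary 3.5.** *Assume the hypotheses of Theorem 3.3 with $\beta=0$ and $K\ge0$. Then $P_t(o,\cdot)$ satisfies (1.1) for all $f\in\mathrm{Lip}_1$, with*

$$\sigma^2=\int_0^te^{-K(t-s)}P_sh(o)\,ds,$$

*whenever this quantity is finite. Under (A), one always has $\sigma^2\le2t\,h(o)$. If $K>0$, the invariant law $\pi$ of Theorem 3.3 satisfies (1.1) with $\sigma^2=\pi(h)/(2K)$, whenever $\pi(h)<\infty$.*

**Proof.** The integrand in (3.1) is at most $\varphi(\tau_s)P_sh(o)$, and $e^{\tau_s}-1=ze^{-K(t-s)}$. The function $y\mapsto\varphi(\log(1+y))=y-\log(1+y)$ is convex and vanishes at 0. Hence $\varphi(\tau_s)\le e^{-K(t-s)}\varphi(\tau)$, which proves the first assertion. The last assertion is (3.2).

The function $g=d(o,\cdot)$ saturates every pair $(o,x)$. Thus (A) implies $h+\mathcal Lg\le h(o)+\mathcal Lg(o)\le2h(o)$. Dynkin's formula for $g\ge0$, stopped on leaving a finite set, and monotone convergence give $\int_0^tP_sh(o)\,ds\le2t\,h(o)$. $\square$

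When $h$ is Lipschitz, the bound has a closed form.

**Corollary 3.6.** *Assume that the jumps are bounded by 1 and that $h\ge J$ is Lipschitz with constant $K+2\beta\ge0$. Put $a=h(o)$. If $\beta m_t(e^\tau-1)<1$, then*

$$\Lambda_t(\tau)\le-\frac a\beta\log\big(1-\beta m_t(e^\tau-1)\big)-\tau am_t. \tag{3.7}$$

*For $\beta=0$, the right-hand side is read as $am_t\varphi(\tau)$.*

**Proof.** Condition (A) holds because $\kappa\ge K$. By (2.1), $P_sh(o)\le a+(K+2\beta)am_s$, and also $\ell_s\le ae^{-Ks}$. Use $e^{-Ks}=1-Km_s$ and

$$R(v)=-K\sinh v+(K+2\beta)(\cosh v-1).$$

The integrand in (3.1) is then at most $a(e^{\tau_s}-1)-a(\tau_sm_s)'$. Its integral is the right-hand side of (3.7). $\square$

**Remark 3.7.** Consider the hypotheses of [11, Theorem 3.1] on a graph, with $K>0$. Take $h=V^2$ and $\beta=-K/2$, and put $n=2V^2/K$ and $p=(1-e^{-Kt})/2$. Then

$$\Lambda_t(\tau)\le n\log\big(1+p(e^\tau-1)\big)-np\tau.$$

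For integer $n$, this is the logarithm of the Laplace transform of a centred binomial variable. At equilibrium, (3.2) gives $\Lambda(\pi,\tau)\le n\log\cosh(\tau/2)$. The further estimate $\log\cosh v\le v^2/2$ recovers the inequality of [10], now without reversibility.

## 4. The case of birth–death processes

### 4.1. Criteria and optimality

Let $E$ be $\mathbb N$ or $\{0,\dots,n\}$, with birth rates $\lambda_k$ and death rates $\nu_k$. In Definition 2.2, the identity function attains the infimum, so that

$$\kappa(k,k+1)=\lambda_k-\lambda_{k+1}+\nu_{k+1}-\nu_k.$$

The classical coupling shows that any lower bound on these numbers is a lower bound on the Wasserstein curvature [11, Proposition 4.1]. With $h=\lambda+\nu$, condition (A) becomes

$$\lambda_{k+1}-\lambda_k\le\beta\quad\text{and}\quad\nu_{k+1}-\nu_k\ge-\beta.$$

Thus Corollary 3.5 applies whenever $\lambda$ is non-increasing and $\nu$ is non-decreasing, however fast $\nu$ grows. These are the rates considered in [11, Corollary 4.7]. That result requires the carré du champ of $f$ to be bounded, which excludes $f(k)=k$ when $\nu$ is unbounded. Corollary 3.5 covers every Lipschitz function, and it extends to equilibrium when $K>0$.

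**Proposition 4.1.** *Let $a>0$ and $K+\beta\ge\max(0,-\beta)$. Consider the rates*

$$\lambda_k=a+\beta k,\qquad\nu_k=(K+\beta)k.$$

*Take $E=\mathbb N$ if $\beta\ge0$. If $\beta<0$, assume that $n=a/|\beta|$ is an integer and take $E=\{0,\dots,n\}$. For $o=0$ and $h=\lambda+\nu$, the bounds (3.1), (3.7) and, when $K>0$, (3.2) are equalities. They are attained by $f(k)=k$.*

**Proof.** Here $\kappa(k,k+1)=K$ and $h(k)=a+(K+2\beta)k$, so Corollary 3.6 applies. The law of $X_t$ is classical:

$$\mathbb E_0(1+z)^{X_t}=(1-\beta m_tz)^{-a/\beta},\qquad\mathbb E_0X_t=am_t.$$

For $\beta\ge0$, see Kendall [14]; the first expression is read as $e^{am_tz}$ when $\beta=0$. For $\beta<0$, the process is a sum of $n$ independent two-state chains.

Hence (3.7) is an equality. So is the intermediate bound (3.1). If $K>0$, the invariant law is obtained by replacing $m_t$ by $1/K$, and $\pi(h)=2a(K+\beta)/K$. Differentiating in $\tau$ shows that (3.2) is an equality. $\square$

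**Remark 4.2.** For $\beta=0$, this process is the $M/M/\infty$ queue. The general curvature bound thus gives its exact Poisson estimate in the usual metric, at finite time and in the limit, as anticipated in [11, Remark 4.8]. For any $\beta>0$, the law of $X_t$ is negative binomial and has only exponential tails. Therefore $\beta=0$ is the exact threshold in (A) for Poisson-type deviation.

### 4.2. A multidimensional inequality for non-reversible dynamics

Let $S$ be a finite set, and equip $E=\mathbb N^S$ with the $\ell^1$-distance. In configuration $\eta$, a particle is born at site $i$ at rate $a_i(\eta)$, and every particle dies at rate 1. Such a chain is in general not reversible.

**Corollary 4.3.** *Suppose that each $a_i$ is non-increasing in every coordinate and that, for some $K\in(0,1]$,*

$$\varepsilon_j(\eta):=\sum_i\big(a_i(\eta)-a_i(\eta+e_j)\big)\le1-K\qquad\text{for all }\eta,j.$$

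*Then Corollary 3.5 holds with $h=q$. In particular, the invariant law satisfies (1.1) with $\sigma^2=\pi(|\eta|)/K$, where $|\eta|$ is the number of particles.*

**Proof.** The birth rates are bounded, so the chain is non-explosive and has finite first moments. Couple two copies so that common particles die together, and births at each site occur together at the smaller of the two rates. The drift of the distance is at most

$$-d(\eta,\eta')+\sum_i|a_i(\eta)-a_i(\eta')|\le-Kd(\eta,\eta').$$

Hence the Wasserstein curvature is at least $K$, and there is a unique invariant law with finite first moment [5, Theorem 5.23]. On an edge, the same coupling gives

$$\kappa(\eta,\eta+e_j)\ge1-\varepsilon_j(\eta)=q(\eta+e_j)-q(\eta)\ge0.$$

This is (A) with $\beta=0$. Finally, the mean birth and death rates agree at equilibrium, so $\pi(q)=2\pi(|\eta|)$. $\square$

## 5. The case of bounded rates: convex comparison

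One may ask whether the extremal processes dominate for all convex test functions, and not only for exponentials. We examine this for a chain on a finite graph with positive curvature. After a time change, we may assume that $K=2$ and $q\le n$ for an integer $n$. Since $2d(x,x')\le\kappa(x,x')d(x,x')\le2n$, the diameter is at most $n$.

The model is the Ehrenfest chain $Z$ started at 0, with rates $\lambda_k=n-k$ and $\nu_k=k$. It is the distance from the starting point for the walk on the $n$-cube. Write $S_n$ for a binomial variable with parameters $(n,1/2)$.

The direct extension is false. Take $n=3$ and the path $\{-1,0,1\}$, with $Q(0,\pm1)=3/2$ and $Q(\pm1,0)=2$. Both edges have curvature 2, and $\pi(\pm1)=3/10$. For $f(k)=k$,

$$\pi\big((f-\tfrac12)_+\big)=\tfrac3{20}>\tfrac18=\mathbb E\big(S_3-\tfrac32-\tfrac12\big)_+.$$

Here centring places the two variables on different lattices. The comparison becomes true if we symmetrize, or if we enlarge the model by two coordinates.

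**Theorem 5.1.** *Let $f\in\mathrm{Lip}_1$ and let $\Phi:\mathbb R\to\mathbb R$ be convex.*

*(i) Let $X,X'$ be independent copies of the chain with the same starting point, and let $Z'$ be an independent copy of $Z$. For all $t\geq0$,*

$$\mathbb E\,\Phi\big(f(X_t)-f(X'_t)\big)\le\mathbb E\,\Phi(Z_t-Z'_t).$$

*Equality is attained on the $n$-cube.*

*(ii) With $N=n+2$, the invariant law satisfies*

$$\pi\big(\Phi(f-\pi(f))\big)\le\mathbb E\,\Phi(S_N-N/2).$$

**Proof.** If $\xi$ is uniform on $[0,1]$, then $\lfloor f+\xi\rfloor$ belongs to $\mathrm{Lip}_1$ and has mean $f$. By Jensen's inequality, each convex functional maximized below has an integer-valued maximizer. Up to constants, there are finitely many such functions.

*(i)* On the integers, write $\delta\Phi(k)=(\Phi(k+1)-\Phi(k-1))/2$ and $\Delta\Phi(k)=\Phi(k+1)-2\Phi(k)+\Phi(k-1)$. The difference $Z-Z'$ is a Markov chain on $\{-n,\dots,n\}$, with upward rate $n-k$ and downward rate $n+k$. Its generator is $\mathcal A\Phi=n\Delta\Phi-2k\,\delta\Phi$. For $|k|<n$,

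$$\Delta\mathcal A\Phi(k)=(n-k-1)\Delta\Phi(k+1)+(n+k-1)\Delta\Phi(k-1)-(2n+2)\Delta\Phi(k).$$

The off-diagonal coefficients are non-negative and vanish at the boundary. Hence $\Phi_s=e^{(t-s)\mathcal A}\Phi$ is convex. Extend it affinely between the integers and beyond $\pm n$. Then $\Phi\le\Phi_t$ on $[-n,n]$.

Let $V(s)$ be the maximum of $\mathbb E\Phi_s(f(X_s)-f(X'_s))$ over $f\in\mathrm{Lip}_1$. As a maximum of finitely many smooth functions, $V$ is Lipschitz. At a point of differentiability, choose an integer-valued maximizer $f$ and put $\eta=f(X_s)-f(X'_s)$. The jumps of $\eta$ have size at most 1 and total rate at most $2n$. Therefore

$$V'(s)\le\mathbb E\Big[-\mathcal A\Phi_s(\eta)+n\Delta\Phi_s(\eta)+\delta\Phi_s(\eta)\big(\mathcal Lf(X_s)-\mathcal Lf(X'_s)\big)\Big].$$

Now $\delta\Phi_s(\eta)$ is a subgradient of $\Phi_s$ at $\eta$, and $e^{2\varepsilon}P_\varepsilon f\in\mathrm{Lip}_1$ is a competitor for $f$. Letting $\varepsilon\to0$, maximality gives

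$$\mathbb E\Big[\delta\Phi_s(\eta)\big(\mathcal Lf(X_s)-\mathcal Lf(X'_s)+2\eta\big)\Big]\le0.$$

Thus $V'\le0$, and $V(t)\le\Phi_0(0)=\mathbb E\Phi(Z_t-Z'_t)$.

*(ii)* Define the convex functions

$$F(y)=\max_{f\in\mathrm{Lip}_1}\pi\big((f-\pi(f)-y)_+\big),\qquad G(y)=\mathbb E(S_N-N/2-y)_+.$$

Both variables are centred, so it suffices to prove $F\le G$. By (2.1), $|f-\pi(f)|\le n/2$, and hence $F=G$ for $|y|\ge N/2$. Since $G$ is affine between the points of $\mathbb Z-N/2$, only those points need to be considered.

Suppose that $F-G$ has a positive maximum over this lattice, attained at $y$. Then $|y|<N/2$. Put

$$\alpha^+=F(y-1)-F(y),\qquad\alpha^-=F(y)-F(y+1).$$

*Choice of the maximizer.* Take an integer-valued maximizer $f_0$ for $F(y)$. Add an integer to it so that $\omega:=1-\pi(f_0)-y$ lies in $(0,1]$. Let $A=\{f_0\ge1\}$ and $p=\pi(A)$. Since $F(y)>G(y)\ge\max(0,-y)$, we have $0<p<1$.

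Define $f=d(\cdot,A^c)$ on $A$ and $f=1-d(\cdot,A)$ on $A^c$. Then $f\in\mathrm{Lip}_1$, with $f\ge f_0$ on $A$ and $f\le f_0$ on $A^c$. Consequently,

$$F(y)=\mathrm{Cov}_\pi(1_A,f_0)-yp\le\mathrm{Cov}_\pi(1_A,f)-yp\le F(y).$$

Equality forces $f=f_0$ $\pi$-almost surely. So $f$ is a maximizer, and $\zeta:=f-\pi(f)-y=f-1+\omega$. Moreover, $F(y')\ge F(y)-(y'-y)p$ for all $y'$, which gives $\alpha^-\le p\le\alpha^+$.

*Two perturbations.* Set

$$r_\pm=\frac{n\pm\mathcal Lf}2\ge0,\qquad c_+=r_++f,\qquad c_-=r_--f+1.$$

Along an edge on which $f$ increases by 1, the bound $\kappa\ge2$ shows that $c_+$ does not increase and $c_-$ does not decrease. Clearly $c_+\ge0$ on $\{f\ge0\}$ and $c_-\ge0$ on $\{f\le1\}$. Following geodesics towards $A$, respectively $A^c$, we see that $c_\pm\ge0$ everywhere.

Let $D^+=(\zeta+1)_+-\zeta_+$ and $D^-=\zeta_+-(\zeta-1)_+$. If $B$ is a superlevel set of $c_+$, the monotonicity above implies that $f+1_B\in\mathrm{Lip}_1$. By the definition and convexity of $F$,

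$$F(y)+\pi(1_BD^+)\le F(y-\pi(B))\le F(y)+\pi(B)\alpha^+.$$

If $B$ is a superlevel set of $c_-$, then $f-1_B\in\mathrm{Lip}_1$, and similarly $\pi(1_BD^-)\ge\pi(B)\alpha^-$. Integrating over the levels, and using $\pi(r_\pm)=n/2$ and $\pi(f)=1-\omega-y$, we obtain

$$\pi(c_+D^+)\le\Big(\frac n2+1-\omega-y\Big)\alpha^+,\qquad\pi(c_-D^-)\ge\Big(\frac n2+\omega+y\Big)\alpha^-. \tag{5.1}$$

*Stationarity.* The functions $r_\pm$ exceed the actual upward and downward rates of $f$ by the same non-negative amount. Since $D^+\ge D^-$,

$$0=\pi(\mathcal L\zeta_+)\le\pi(r_+D^+-r_-D^-).$$

Also $\pi(fD^+)=F(y)+(1-\omega)p$ and $\pi((f-1)D^-)=F(y)-\omega p$. Together with (5.1), this gives

$$2F(y)\le\Big(\frac n2-y\Big)\alpha^+-\Big(\frac n2+y\Big)\alpha^-+(1-\omega)(\alpha^+-p)+\omega(p-\alpha^-).$$

The last two terms add up to at most $\alpha^+-\alpha^-$. Hence

$$2F(y)\le\Big(\frac N2-y\Big)\big(F(y-1)-F(y)\big)+\Big(\frac N2+y\Big)\big(F(y+1)-F(y)\big). \tag{5.2}$$

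The function $G$ satisfies (5.2) with equality. Indeed, for $k=y+N/2$, this is the identity $\mathbb E[N-S_N;\,S_N\ge k]=\mathbb E[S_N;\,S_N>k]$. Subtracting, and using that $F-G$ is maximal at $y$, we get $F(y)\le G(y)$. This is a contradiction. $\square$

The passage from convex comparison to tails is a standard argument; see Bentkus [2].

**Corollary 5.2.** *For $f\in\mathrm{Lip}_1$ and every integer $1\le k\le N$,*

$$\pi\big(f-\pi(f)\ge k-N/2\big)\le e\,\mathbb P(S_N\ge k).$$

**Proof.** The sequence $T_j=\mathbb P(S_N\ge j)$ is log-concave. With $\gamma=\log(T_{k-1}/T_k)>0$, it follows that $\mathbb P(S_N>c)\le T_ke^{-\gamma(c-k)}$ for all real $c$. Apply Theorem 5.1(ii) to $\Phi(y)=(1+\gamma(y-k+N/2))_+$. The resulting bound is

$$\gamma\int_{k-1/\gamma}^\infty\mathbb P(S_N>c)\,dc\le e\,T_k.\qquad\square$$

**Remark 5.3.** At the level $y=k-N/2$, the $n$-cube has tail $\mathbb P(S_n\ge k-1)$. For $y\le n/4$, one has $\mathbb P(S_N\ge k)\le\mathbb P(S_n\ge k-2)\le4\,\mathbb P(S_n\ge k-1)$. In this range, Corollary 5.2 is therefore optimal up to the factor $4e$. We have not proved such a constant-factor bound at finite time or for unbounded rates. In those cases, the optimality established here is that of the Laplace transform.
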